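\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\def\ZZ{\mathbb Z}
\def\QQ{\mathbb Q}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\EE{\mathbb E}

\title{Prime factors and gaps of generalized Markov numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Generalized Markov numbers are the entries of positive integer solutions to $x^2+y^2+z^2+k_1yz+k_2xz+k_3xy=(3+k_1+k_2+k_3)xyz$. We prove that almost every such number $m$, and in particular almost every classical Markov number, has a prime factor larger than $(\log m)^{1-o(1)}$. The same bound holds for the values of any nonconstant polynomial at the solutions. We also determine how these numbers are spaced when $k_1=k_2=k_3=k$ is a real parameter. For almost every $k$, the normalized gaps between their logarithms are asymptotically independent and exponentially distributed, and the fractions labeling consecutive numbers are asymptotically independent. Both results come from a precise piecewise linear description of the logarithms of the eigenvalues of generalized Cohn matrices.
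\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A Markov triple is a solution in positive integers of
\[x^2+y^2+z^2=3xyz,\]
and its entries are called Markov numbers. Frobenius asked whether the largest entry determines the triple; see \cite{Aigner}. The triples are very sparse. Zagier \cite{Zagier} showed that the number with entries at most $X$ is asymptotic to a constant times $(\log X)^2$.

This sparsity makes it difficult to say how Markov numbers factor. Bourgain, Gamburd, and Sarnak \cite{BGS} proved that almost all of them are composite. Corvaja and Zannier \cite{CZ} proved that the greatest prime factor of the product of two entries tends to infinity. Much more is known for the Fibonacci numbers, which form one branch of the Markov tree. By Carmichael's theorem \cite{Carmichael}, a large Fibonacci number $m$ has a prime factor $\gg\log m$. That argument uses the divisibility properties of a linear recurrence, which the rest of the tree does not share.

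A second line of research concerns the way Markov numbers are arranged on the real line. They are labeled by the fractions in $[0,1]$, and Frobenius' question asks whether they order these fractions totally. Aigner's conjectures and their refinements \cite{Aigner,Gaster,BH} describe this order along lines in the lattice of labels. They do not say which fraction comes next, or how far away the next number is.

Both problems make sense for the equation of Gyoda and Matsushita \cite{GM},
\begin{equation}\label{eq:GM}
x^2+y^2+z^2+k_1yz+k_2xz+k_3xy=Kxyz,\qquad K=3+k_1+k_2+k_3,
\end{equation}
where $k_i\in\ZZ_{\geq0}$. When all $k_i$ equal $k$ one speaks of \emph{$k$-Markov numbers}, for which uniqueness is also conjectured \cite{GMar}. Gyoda, Maruyama, and Sato \cite{GMS} and Banaian and Gyoda \cite{BG} attach to each solution three generalized Cohn matrices, with traces $Kx-k_1$, $Ky-k_2$, $Kz-k_3$. These traces satisfy
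\begin{equation}\label{eq:second}
X_1^2+X_2^2+X_3^2+a_1X_1+a_2X_2+a_3X_3+d=X_1X_2X_3,
\end{equation}
where $a_1=2k_1+k_2k_3$, the coefficients $a_2,a_3$ are given symmetrically, and $d=k_1^2+k_2^2+k_3^2+2k_1k_2k_3$.

In this paper, we use the eigenvalues of these matrices to study both problems. Let $P^+(n)$ be the greatest prime factor of $n$, with $P^+(0)=P^+(\pm1)=1$. Densities of sets of solutions refer to the ordering by largest entry. Our main results are as follows.

\begin{itemize}
\item For all $k_1,k_2,k_3$, the solutions whose largest entry $m$ satisfies $P^+(m)\leq\delta\log m$ have upper density $O(\delta)$ (Corollary \ref{cor:prime}). Thus Carmichael's bound extends to almost the whole tree, up to an arbitrarily slowly growing factor. We deduce this from a bound on the number of generalized Markov numbers in a multiplicative group of given rank (Theorem \ref{thm:rank}).
\item For every polynomial $F$ that is nonconstant on the surface \eqref{eq:GM}, almost every solution satisfies $P^+(F(x,y,z))\geq(\log\max(x,y,z))^{1-o(1)}$ (Theorem \ref{thm:poly}).
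\item The eigenvalues of the Cohn matrices of trace at most $X$ generate $\gg(\log X/\log\log X)^2$ distinct quadratic fields (Proposition \ref{prop:fields}).
\item The $k$-Markov numbers are polynomials in $k$, so they are defined for real $k\geq0$. For almost every $k$ their gaps follow the Poisson law, and the fractions labeling consecutive numbers are asymptotically independent (Theorem \ref{thm:Poisson}).
\end{itemize}

We do not prove the uniqueness conjecture. The first three results apply to the classical Markov numbers. The last one does not apply to any specified value of $k$.

The proofs share one mechanism. The logarithm of the eigenvalue extends to a norm on the plane of labels, which for $k_1=k_2=k_3=0$ is the norm of McShane and Rivin \cite{MR}. It has an exponentially small corner in each rational direction. The corners produce products of powers of Markov numbers that are close to $1$ at many different scales, and this forces many primes to occur. Between the corners the norm is almost linear. The sequence of its values is therefore a superposition of many sparse pieces, which we show to be independent for almost every $k$.

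The article is organized as follows. Section \ref{sec:norm} constructs the norm and describes its corners. Section \ref{sec:primes} contains the arithmetic results. In Section \ref{sec:k} we state the theorem on gaps and study the dependence on $k$. Section \ref{sec:res} proves the Diophantine estimate behind the independence, and Section \ref{sec:Poisson} completes the proof. Section \ref{sec:other} compares our results with earlier work.

\section{The Eigenvalue Norm}\label{sec:norm}

\subsection{Setting}
Fix real numbers $a_1,a_2,a_3,d\geq0$. For a primitive $u\in\ZZ^2$, let $a_u$ be $a_1$, $a_2$, or $a_3$ according as $u$ is congruent to $e_1$, $e_2$, or $e_1+e_2$ modulo $2$.

\begin{definition}
A \emph{Markov map} is an even function $u\mapsto M_u>0$ on primitive vectors such that, for each basis $(v,w)$ of $\ZZ^2$, the numbers $M_{v+w}$ and $M_{v-w}$ are the two roots $T$ of
\begin{equation}\label{eq:roots}
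M_v^2+M_w^2+T^2+a_vM_v+a_wM_w+a_{v+w}T+d=M_vM_wT.
\end{equation}
\end{definition}

A positive solution of \eqref{eq:second}, placed at $e_1,e_2,e_1+e_2$, extends to a unique Markov map by Vieta jumps.

\begin{example}\label{ex:GM}
Every positive integer solution of \eqref{eq:GM} is reached from $(1,1,1)$ by Vieta jumps \cite{GM}. The solutions other than $(1,1,1)$ form three branches, each labeled by the Farey tree \cite[Section 3]{BG}. After permuting the $k_i$, a branch consists of the triples $(m_v,m_w,m_{v+w})$, where $(v,w)$ runs over the bases in the positive quadrant. Here $M_u=Km_u-k_u$ is a Markov map, and $k_u\in\{k_1,k_2,k_3\}$ depends only on $u$ modulo $2$.
\end{example}

Equation \eqref{eq:roots} gives $M_u>2$, so we may define $f(u)>0$ by $M_u=2\cosh f(u)$. In Example \ref{ex:GM}, $e^{f(u)}$ is the larger eigenvalue of the Cohn matrix. With $T_\pm=2\cosh(f(v)\pm f(w))$, Equation \eqref{eq:roots} becomes
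\begin{equation}\label{eq:factor}
(T-T_+)(T-T_-)+a_{v+w}T+a_vM_v+a_wM_w+d+4=0.
\end{equation}
Both roots are thus smaller than $T_+$, and their product exceeds $M_v^2+M_w^2$. Hence
\begin{equation}\label{eq:triangle}
f(v+w)<f(v)+f(w),\qquad M_{v+w}M_{v-w}>\max(M_v,M_w)^2.
\end{equation}

We write $|u|$ for the $\ell^1$ norm. A \emph{cone} $S$ is the positive span of a basis $(v,w)$ lying in one quadrant. We put $|S|=|v+w|$ and let $\alpha_S$ be the linear form that agrees with $f$ at $v$ and $w$. The primitive vectors with $|v|\leq Q$ cut the plane into $O(Q^2)$ cones, which we call the cones \emph{of order $Q$}. They satisfy $|S|>Q$.

\subsection{Corners}
Suppose that two cones $S_\pm$ are spanned by $v,w_\pm$ with $\det(v,w_\pm)=\pm1$. Then $w_++w_-=nv$ for some $n$, and
\[\alpha_{S_+}-\alpha_{S_-}=\big(f(w_+)+f(w_-)-nf(v)\big)\det(v,\cdot).\]
We call the coefficient the \emph{jump} at $v$.

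\begin{lemma}\label{lem:corner}
The jump at $v$ is at least $c_v$, and it tends to $c_v$ as the two cones shrink to the ray of $v$, where
\[e^{c_v}=1+\frac{a_vM_v+d+4+b_v}{M_v^2-4},\qquad 0\leq b_v\leq\frac{\max_i a_i^2}{M_v-2}.\]
Moreover, $f$ extends to a norm on $\RR^2$.
\end{lemma}

\begin{proof}
Put $w=w_+$, $A=M_v$, $\lambda=e^{f(v)}$, $B_j=M_{w+jv}$, and $s_j=a_{w+jv}$. Then
\[B_{j+1}+B_{j-1}=AB_j-s_{j+1},\qquad B_{j+1}B_{j-1}=B_j^2+s_jB_j+A^2+a_vA+d.\]
The first relation gives $B_j=B_+\lambda^j+B_-\lambda^{-j}+r_j$, where $r_j=(As_{j+1}+2s_j)/(A^2-4)$ has period two. We compare the coefficients of $\lambda^0$ in the second relation and average over the two parities of $j$. This yields
\[B_+B_-(A^2-4)=A^2+a_vA+d+b_v,\qquad b_v=\tfrac12(s_0r_0+s_1r_1).\]
As all $B_j$ are positive, so are $B_\pm$. By \eqref{eq:triangle}, the sequences $f(jv\pm w)-jf(v)$ decrease, and their limits are $\log B_\pm$. The jump is a sum of one term from each sequence, which proves the first claim.

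The function equal to $\alpha_S$ on each cone of order $Q$ is therefore convex. It is also even and nonnegative, and it decreases with $Q$. Its limit is a seminorm extending $f$. A degenerate seminorm on $\RR^2$ is the absolute value of a linear form, and the strict inequality in \eqref{eq:triangle} excludes this.
\end{proof}

From now on, all cones lie in the positive quadrant.

\subsection{Linear Approximation}
The next lemma allows the Markov map to depend on a complex parameter. Constant dependence is permitted.

\begin{lemma}\label{lem:step}
For $0<c\leq1$ there are $\varepsilon_0,C>0$ with the following property. Let a Markov map depend on a parameter in a real interval $I$, and let $S$ be spanned by $v,w$, with $M_{v+w}>M_{v-w}$ on $I$. Suppose that $a_i$, $d$, $\lambda=e^{f(v)}$, and $\mu=e^{f(w)}$ extend holomorphically to a connected open set $U\supset I$, on which
\[|\lambda|,|\mu|\geq e^c,\qquad \varepsilon:=\frac{1+|a_1|+|a_2|+|a_3|+|d|^{1/2}}{|\lambda\mu|}\leq\varepsilon_0.\]
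Then for all cones $S''\subset S'\subset S$, the difference $\alpha_{S''}-\alpha_{S'}$ extends holomorphically to $U$, and
\[|\alpha_{S''}-\alpha_{S'}|\leq C\varepsilon e^{-c|S'|/4},\]
where sizes are measured in the basis $(v,w)$.
\end{lemma}

\begin{proof}
We subdivide $S$ one mediant at a time. By \eqref{eq:triangle}, on $I$ the value at the mediant is always the larger root of \eqref{eq:roots}.

Let $S'$ be spanned by $v',w'$, and put $n=|S'|$. Assume inductively that the coefficients of $\alpha_{S'}-\alpha_S$ are holomorphic and of modulus at most $c/2$. The quantities attached to $S'$ then satisfy $|\lambda'|,|\mu'|\geq e^{c/2}$ and $\varepsilon'\ll\varepsilon e^{-cn/2}$. In \eqref{eq:factor} for $S'$ we have
\[|T_+-T_-|=|(\lambda'-1/\lambda')(\mu'-1/\mu')|\asymp|\lambda'\mu'|.\]
Substitute $T=\xi+1/\xi$ with $\xi=\lambda'\mu'e^\eta$. For small $\eta$, the product in \eqref{eq:factor} has size $\asymp|\eta||\lambda'\mu'|^2$, and the other terms are $O(\varepsilon'|\lambda'\mu'|^2)$. By Rouch\'e's theorem there is a unique small solution $\eta$. It is holomorphic and is $O(\varepsilon')$.

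On $I$ this solution is real and gives the larger root, so $\eta=f(v'+w')-f(v')-f(w')$. Passing from $S'$ to either half therefore changes the linear form by $O(n\varepsilon e^{-cn/2})$. Since $n$ increases at each step, summation closes the induction and gives the bound.
\end{proof}

\begin{example}\label{ex:k}
The $k$-Markov numbers correspond to $a_i=k^2+2k$, $d=2k^3+3k^2$, and
\[M_{e_1}=2k+3,\quad M_{e_2}=3k^2+8k+6,\quad M_{e_1+e_2}=6k^3+24k^2+32k+15.\]
The number labeled by $p/q\in[0,1]$ is $m_{p/q}=(M_u+k)/(3k+3)$ with $u=(q-p,p)$. Thus $m_{0/1}=1$, $m_{1/1}=k+2$, and $m_{1/2}=2k^2+6k+5$.
\end{example}

\begin{proposition}\label{prop:linear}
For each Markov map there are $c>0$ and $Q_0$ such that
\begin{equation}\label{eq:refine}
|\alpha_{S'}-\alpha_S|\ll e^{-c|S|},\qquad |f(u)-\alpha_S(u)|\ll e^{-c|S|}|u|
\end{equation}
whenever $S$ lies in a cone of order $Q_0$, $S'\subset S$, and $u\in S$. Moreover, on the positive quadrant,
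\begin{equation}\label{eq:expansion}
f(u)=\alpha_0(u)+\sum_v c_v\max(\det(v,u),0),
\end{equation}
where $\alpha_0$ is linear and $v$ runs over the primitive vectors in the open quadrant.

In Example \ref{ex:k}, the constants are uniform for $k$ in a compact interval $J\subset(0,\infty)$. These forms $\alpha_S$ are holomorphic and uniformly bounded on a fixed complex neighborhood of $J$, where the first bound in \eqref{eq:refine} remains valid.
\end{proposition}

\begin{proof}
We have $f(u)\asymp|u|$. This is uniform on $J$, since $f$ is continuous in $k$ at rational vectors and uniformly Lipschitz in $u$.

Let $v,w$ span a cone of large order $Q_0$, with $|v|\leq|w|$. Then $v=(|v|/|w|)w+O(1/|w|)$, so $f(w-v)<f(w)$. By \eqref{eq:triangle}, $M_{v+w}>M_{v-w}$. Also $f(v),f(w)\gg1$ and $f(v)+f(w)\gg Q_0$. Lemma \ref{lem:step} thus applies to each of the finitely many cones of order $Q_0$, on a thin neighborhood of $J$. This gives the first bound. The second follows because every primitive $u\in S$ is a generator of a subcone of $S$.

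By \eqref{eq:refine} and Lemma \ref{lem:corner}, each of the $O(Q^2)$ jumps between cones of order $Q$ is $c_v+O(e^{-cQ})$. Letting $Q\to\infty$ gives \eqref{eq:expansion}.
\end{proof}

\section{Prime Factors of Generalized Markov Numbers}\label{sec:primes}

In this section we fix $k_1,k_2,k_3\in\ZZ_{\geq0}$, and constants may depend on them. Since $f$ is a norm, \eqref{eq:GM} has $\asymp(\log X)^2$ positive integer solutions with entries at most $X$.

\subsection{Multiplicative Rank}

\begin{theorem}\label{thm:rank}
Let $G$ be a subgroup of $\QQ_{>0}$ of rank $r$, and let $X\geq100$. The number of positive integer solutions of \eqref{eq:GM} whose largest entry is at most $X$ and belongs to $G$ is
\[O\big((r+1)\log X\log\log X\big).\]
The implied constant does not depend on $G$.
\end{theorem}

Taking $G$ to be generated by the primes up to $y$, and using $\pi(y)\ll y/\log y$, we obtain the following.

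\begin{corollary}\label{cor:prime}
For $y\geq2$, at most $O(\pi(y)\log X\log\log X)$ solutions have largest entry $m\leq X$ with $P^+(m)\leq y$. In particular, the solutions with $P^+(m)\leq\delta\log m$ have upper density $O(\delta)$. If $\psi(m)\to\infty$, then $P^+(m)>\log m/\psi(m)$ on a set of density one.
\end{corollary}

To prove Theorem \ref{thm:rank}, we work in one branch and measure the convexity of $f$. Define the \emph{depth} of $v$ to be $\tau(v)=f(v)$ if $a_v>0$, and $\tau(v)=2f(v)$ if $a_v=0$. Lemma \ref{lem:corner} gives $c_v\asymp e^{-\tau(v)}$. For primitive $u_1,u_2,u_3$ in counterclockwise order in the quadrant, put
\[\Delta(u_1,u_2,u_3)=\det(u_2,u_3)f(u_1)-\det(u_1,u_3)f(u_2)+\det(u_1,u_2)f(u_3).\]

\begin{lemma}\label{lem:defect}
Suppose that $|u_i|\leq L$, and let $\tau$ be the least depth of a primitive vector strictly between $u_1$ and $u_3$. Then $e^{-\tau}\ll\Delta(u_1,u_2,u_3)\ll L^6e^{-\tau}$.
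\end{lemma}

\begin{proof}
We insert \eqref{eq:expansion}. Linear functions contribute nothing. The coefficient of $c_v$ is a positive integer of size $O(L^3|v|)$ if $v$ lies strictly between $u_1$ and $u_3$, and is zero otherwise. This gives the lower bound. Since $\tau\leq\tau(u_2)\ll L$, the terms with $|v|>CL$ contribute $O(e^{-\tau})$ for a suitable $C$. Each of the remaining $O(L^2)$ terms is $O(L^4e^{-\tau})$.
\end{proof}

The next proposition uses only the approximate sizes of the integers involved.

\begin{proposition}\label{prop:rank}
Fix $\eta>0$, $b\in\RR$, and $g\in\ZZ_{>0}$, and let $L$ be large. Let $\mathcal U$ be a set of primitive vectors in the quadrant with $\eta L\leq|u|\leq L$. Suppose that positive integers $n_u$, for $u\in\mathcal U$, lie in a group $G\subset\QQ_{>0}$ of rank $r$ and satisfy
\[|\log n_u-gf(u)-b|\leq e^{-\eta L}.\]
Then $\#\mathcal U\ll_{\eta,b,g}(r+1)L\log L$.
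\end{proposition}

\begin{proof}
Choose $Q=\eta'L$, with $\eta'<\eta$ so small that $|v|\leq Q$ implies $\tau(v)\leq\eta L/2$. Each element of $\mathcal U$ lies in the interior of a cone of order $Q$. Let $S_1,\dots,S_n$ be the cones that occur, in counterclockwise order, and pick $u_i\in\mathcal U\cap S_i$. Let $v_i$ be the shorter generator of $S_i$. The other generator has size at least $Q/2$, so $S_i$ contains $O(L/|v_i|)$ elements of $\mathcal U$.

For $1<i<n$, let $w_i$ have least depth among the primitive vectors strictly between $u_{i-1}$ and $u_{i+1}$. Then $\tau(w_i)\leq\tau(v_i)\ll|v_i|$, and no vector occurs as $w_i$ more than twice. Let $\mathcal T$ be the set of integer parts of the $\tau(w_i)$. For each $t$, only $O(t+1)$ vectors have depth in $[t,t+1)$, because they lie within bounded distance of two convex curves of length $O(t+1)$. Hence
\begin{equation}\label{eq:scales}
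\#\mathcal U\ll L+\sum_{1<i<n}\frac{L}{\tau(w_i)}\ll L(1+\#\mathcal T).
\end{equation}

We now choose $s\gg\#\mathcal T/\log L$ elements of $\mathcal T$ with mutual distances at least $10\log L$. For each of them we take a corresponding triple $(u_{i-1},u_i,u_{i+1})$. Let $\Delta_1,\dots,\Delta_s$, in order of increasing depth, be obtained from $\Delta(u_{i-1},u_i,u_{i+1})$ by replacing $f(u)$ with $\log n_u-b$. Each equals $g\Delta+O(L^2e^{-\eta L})$, whereas $\Delta\gg e^{-\eta L/2}$. By Lemma \ref{lem:defect}, the $\Delta_j$ are positive and $\Delta_{j+1}\leq L^{-3}\Delta_j$. The sums
\[\sum_{j=1}^s h_j\Delta_j,\qquad h_j\in\ZZ\cap[0,L],\]
are therefore distinct, and there are at least $L^s$ of them.

On the other hand, $s\ll L$ and $\log n_u\ll L$. So each sum has the form $\log\rho-hb$, where $h=O(L^4)$ is an integer and $\rho\in G$ has all its $p$-adic valuations $O(L^5)$. An element of $G$ is determined by its valuations at $r$ suitably chosen primes. Thus $L^s\leq(CL^5)^{r+1}$, which gives $s\ll r+1$. The proposition follows from \eqref{eq:scales}.
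\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
The largest entry of $(m_v,m_w,m_{v+w})$ is $m_{v+w}$, and $v+w$ determines the cone. We have $\log m_u=f(u)-\log K+O(e^{-f(u)})$. We apply Proposition \ref{prop:rank} with $n_u=m_u$ to each dyadic range of $|u|\ll\log X$, and sum.
\end{proof}

\subsection{Polynomial Values}

\begin{theorem}\label{thm:poly}
Let $F\in\ZZ[x,y,z]$ be nonconstant on the surface \eqref{eq:GM}. For every $\varepsilon>0$ there is $\delta>0$ such that the positive integer solutions with
\[P^+(F(x,y,z))\leq\delta\log\max(x,y,z)\]
have upper density at most $\varepsilon$.
\end{theorem}

\begin{proof}
It suffices to consider the cones with $|v|\leq|w|$ and $L/2<|w|\leq L$, with the classes of $v$ and $w$ modulo $2$ fixed. Put $t=|v|/|w|$, so that $\log m_v/\log m_w=t+O(1/L)$. The pair $(|v|,|w|)$ determines the cone up to two choices. Discarding the values of $t$ in finitely many short intervals therefore discards an arbitrarily small proportion of the cones. We first discard a neighborhood of $t=0$.

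Solving \eqref{eq:GM} for the largest entry gives $m_{v+w}=m_vm_w\gamma(1/m_v,1/m_w)$, where $\gamma$ is a convergent power series with $\gamma(0,0)=K$. Thus $F$ becomes a convergent Laurent series in $1/m_v,1/m_w$. The surface is irreducible, since its projective closure is smooth along the plane at infinity. Hence this series is nonconstant.

The Newton polygon of the series has finitely many edges. After discarding neighborhoods of finitely many values of $t$, we are left with finitely many compact intervals, on each of which
\[F=\gamma_0\,m_v^im_w^j\big(1+O(e^{-\eta L})\big)\]
for fixed $\gamma_0\neq0$, $i,j\in\ZZ$, and $\eta>0$. We ignore intervals that occur for only finitely many cones.

We may assume that $it+j\gg1$. Indeed, $it+j<0$ would give $0<|F|<1$, and we can discard a neighborhood of an isolated zero of $it+j$. If $i=j=0$, then the integer $F$ equals $\gamma_0$ for large $L$. The same expansion, applied to $F-\gamma_0$, then confines $t$ to short intervals, which we also discard.

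Put $z=iv+jw=gu$, where $g=\gcd(i,j)$ and $u$ is primitive. Then $z=(it+j)w+O(1/L)$. A lattice vector between $z$ and $v$, or between $z$ and $w$, is a nonnegative combination of these two nearly parallel vectors with bounded denominators. So every nonzero lattice vector in the positive span of $z,v,w$ has size $\gg L$. In particular, $z$ lies in the quadrant. By \eqref{eq:expansion}, after decreasing $\eta$, we get $f(z)=if(v)+jf(w)+O(e^{-\eta L})$. Thus
\[\log|F|=gf(u)+b+O(e^{-\eta L})\]
for a constant $b$.

Each $u$ arises from $O(1)$ cones, since $\det(u,v)$ and $\det(u,w)$ are bounded and $|v|,|w|\ll|u|$. By Proposition \ref{prop:rank} with $r=\pi(C\delta L)$, only $O(\delta L^2)$ of the remaining cones satisfy the inequality of the theorem, once $L$ is large. It remains to take $\delta$ small.
\end{proof}

\subsection{Quadratic Fields}

\begin{proposition}\label{prop:fields}
For large $L$, a given quadratic field equals $\QQ(\sqrt{M_u^2-4})$ for $O((\log L)^2)$ primitive vectors with $|u|\leq L$. Consequently $\gg(L/\log L)^2$ fields occur, and the numbers $f(u)$ span a $\QQ$-vector space of dimension $\gg(L/\log L)^2$.
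\end{proposition}

\begin{proof}
Each $e^{f(u)}$ is a unit. For a fixed field, the numbers $f(u)$, and hence the numbers $\Delta$, are integer multiples of the regulator, which exceeds $0.48$. By Lemma \ref{lem:defect}, three such vectors in one cone of order $C\log L$ would give $0<\Delta<0.48$ for large $C$. This proves the first claim.

Nontorsion units of norm one from distinct quadratic fields are multiplicatively independent, because the Galois group acts on them through distinct characters. This gives the rest.
\end{proof}

\section{Dependence on the Parameter}\label{sec:k}

We now turn to the gaps between the numbers in Example \ref{ex:k}. List the fractions of $[0,1]$ as $t_1,t_2,\dots$ so that $m_{t_n}$ is nondecreasing. For $n\geq2$, define the \emph{normalized gap}
\[\delta_n=2n\left(\frac{\log m_{t_{n+1}}}{\log m_{t_n}}-1\right).\]

\begin{theorem}\label{thm:Poisson}
For Lebesgue almost every $k\geq0$, there is a probability measure $\mu_k$ on $[0,1]$, with positive continuous density, such that the following holds. For every $r\geq1$, the empirical distribution of the vectors
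\[(\delta_{n+1},t_{n+1},\dots,\delta_{n+r},t_{n+r}),\qquad 1\leq n\leq N,\]
converges weakly as $N\to\infty$ to the product measure $(e^{-x}dx\otimes\mu_k)^{\otimes r}$ on $([0,\infty)\times[0,1])^r$.
\end{theorem}

Fix a compact interval $J\subset(0,\infty)$, on which constants may depend. Let $L$ run over the large powers of $2$, and put
\[Q_1=(\log L)^{3/4},\qquad P_0=\exp((\log L)^{9/10}),\qquad \ell=\log\log L.\]
Cones of order $Q_1$ are \emph{coarse}, and cones of order $(\log L)^2$ are \emph{fine}. Two fine cones are \emph{separated} if they lie in different coarse cones. We regard $\alpha_S(k)$ as a vector. Its length is $\asymp1$ for real $k$ near $J$, and we denote its argument by $\sigma_S(k)$.

\subsection{Nondegeneracy}
We use two standard facts about a holomorphic function $F$ with $|F|\leq1$ on a connected open set containing a compact interval $I$ of positive length.
\begin{itemize}
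\item[(H1)] On each compact subset, $|F|\leq(\sup_I|F|)^\gamma$, where $\gamma>0$ is independent of $F$.
\item[(H2)] If $\sup_I|F|\geq e^{-m}$ with $m\geq1$, then $F$ has $O(m)$ zeros in $I$, and the set $\{k\in I:|F(k)|\leq\varepsilon\}$ has measure $O(\varepsilon^{c/m})$.
\end{itemize}
The first is the two-constants theorem. The second follows from Jensen's formula and Cartan's estimate \cite[Lecture 11]{Levin}.

\begin{lemma}\label{lem:bilinear}
Fix a compact interval $I\subset(0,\infty)$ of positive length. Let $B$ be a real bilinear form of norm $1$, and let $S,S'$ be coarse or fine cones.
\begin{enumerate}
\item If $B$ is symmetric, then $\sup_I|B(\alpha_S,\alpha_{S'})|\gg1$.
\item If $S,S'$ are separated fine cones, then $\sup_I|B(\alpha_S,\alpha_{S'})|\geq e^{-CQ_1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lem:step} applies to the whole quadrant on a domain $|k|>r_0$, with $\varepsilon=O(1/|k|)$. Hence
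\[\alpha_S(k)=\mathbf p\log k+\beta_S(k),\qquad \mathbf p=(1,2),\]
where $\beta_S$ is holomorphic for $|k|>r_0$ and equals $\mathbf b+O(1/|k|)$ uniformly in $S$, with $\mathbf b=(\log2,\log3)$. The vectors $\mathbf p$ and $\mathbf b$ are linearly independent.

Let $\eta$ be the supremum in question. We apply (H1) first near the real axis, and then in the variable $\log k$. It gives $B(\alpha_S,\alpha_{S'})=O(\eta^\gamma)$ along three turns around the circle $|k|=2r_0$. Over each point of the circle we have three values of a quadratic polynomial in $\log k$. Therefore its coefficients
\[B(\mathbf p,\mathbf p),\qquad B(\mathbf p,\beta_{S'})+B(\beta_S,\mathbf p),\qquad B(\beta_S,\beta_{S'})\]
are $O(\eta^\gamma)$ on the circle. By the maximum principle, the same holds outside it. At $k=\infty$ this says that the symmetric part of $B$ is $O(\eta^\gamma)$, which proves (1).

For (2) we may assume that $\eta$ is small, so that $B=t\det+O(\eta^\gamma)$ with $|t|\asymp1$. Then $\det(\mathbf p,\beta_{S'}-\beta_S)$ and $\det(\beta_S,\beta_{S'}-\beta_S)$ are $O(\eta^\gamma)$. At a fixed large real $k$ we obtain $\alpha_{S'}-\alpha_S=O(\eta^\gamma)$.

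Up to sign, this difference is a positive combination of forms $\det(v,\cdot)$ with $v$ in the quadrant. One of these $v$ has $|v|\leq Q_1$. By Lemma \ref{lem:corner}, the difference has size at least $e^{-CQ_1}$.
\end{proof}

In particular, the two coordinates of $\alpha_S$ are linearly independent on $J$, uniformly in $S$. Linearly independent analytic functions have a nonzero Wronskian. By Montel's theorem,
\begin{equation}\label{eq:turn}
\sup_J|\det(\alpha_S,\alpha_S')|\gg1.
\end{equation}

\subsection{Regular Parameters}
Let $D_S(k)$ be rotation through $-\sigma_S(k)$ followed by $\operatorname{diag}(L^{-1},L)$.

\begin{definition}
We call $k\in J$ \emph{regular} if the following hold for all fine cones $S$ and all $S'$ separated from $S$.
\begin{itemize}
\item[(R1)] We have $|\sigma_S'(k)|\geq1/P_0$.
\item[(R2)] The four products of a coordinate of $\alpha_S$ with a coordinate of $\alpha_{S'}$ have Wronskian of modulus at least $1/P_0$ at $k$.
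\item[(R3)] If $0\neq\nu\in\ZZ^2$ and $D_S(k)\nu=(x,y)$ with $|x|,|y|\leq L^{1/2}$, then $|xy|\geq1/P_0$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:regular}
The irregular parameters have measure $O((\log L)^{-2})$.
\end{lemma}

\begin{proof}
There are $O((\log L)^8)$ pairs of fine cones, so it suffices to obtain the bound $O(\exp(-c(\log L)^{3/20}))$ for each pair.

By \eqref{eq:turn} and (H2), we have $|\sigma_S'|\geq P_0^{-1/2}$ outside a set of measure $O(P_0^{-c})$. This handles (R1).

If (R3) fails, then $\sigma_S$ is within $O(P_0^{-1}|\nu|^{-2})$ of the direction of some $\nu$ with $|\nu|\leq L^2$. These angles have total measure $O(\log L/P_0)$. By Lemma \ref{lem:bilinear}(1) and (H2), $\sigma_S$ takes each value modulo $\pi$ only $O(1)$ times. So (R3) costs a further $O(P_0^{-1/2}\log L)$.

For (R2), let $\varphi_1,\varphi_2,\varphi_3$ be the functions $B(\alpha_S,\alpha_{S'})$ for a basis of the symmetric forms, and let $\varphi_4=\det(\alpha_S,\alpha_{S'})$. By Lemma \ref{lem:bilinear}(1) and Montel's theorem, the Wronskian $W_3$ of the first three satisfies $|W_3|\gg1$ on some interval $I\subset J$ from a fixed finite family. Choose $\varphi=\varphi_4+\sum_{i\leq3}b_i\varphi_i$, with $b_i=O(1)$, vanishing to order three at the center of $I$.

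Let $W_4$ be the Wronskian of all four functions. The identity $W(\varphi_1,\varphi_2,\varphi_3,\varphi)=W_4$ is a third order linear differential equation for $\varphi$. Its coefficients are bounded, and the leading one is $W_3$. Hence $\sup_I|\varphi|\ll\sup_I|W_4|$. Lemma \ref{lem:bilinear}(2) gives $\sup_J|W_4|\geq e^{-CQ_1}$, and (H2) bounds the exceptional set by $O(P_0^{-c/Q_1})$.
\end{proof}

\section{Resonances}\label{sec:res}

Fix fine cones $S_1,\dots,S_n$ such that $S_1$ is separated from each of the others. The others need not be separated from one another, or even distinct. We abbreviate $\alpha_{S_j},\sigma_{S_j},D_{S_j}$ to $\alpha_j,\sigma_j,D_j$.

\begin{definition}
A \emph{$P$-resonance} at $k$ is a collection of $t_j\in\RR$ and $\nu_j\in\ZZ^2$ with
\[|t_j|\leq PL,\qquad|\nu_j-t_j\alpha_j(k)|\leq P/L,\qquad|t_1+\dots+t_n|\leq P/L.\]
Let $\Omega_n(P)$ be the set of regular $k$ that have a $P$-resonance with $\nu_1\neq0$.
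\end{definition}

\begin{proposition}\label{prop:res}
Put $\gamma_n=205^{-n}$. If $P_0\leq P\leq L^{\gamma_n}$, then $\Omega_n(P)$ has measure $O_n(1/P)$, uniformly in the cones.
\end{proposition}

Before the proof, we record two observations for $n\geq2$. First, with $\theta=\sigma_j(k')-\sigma_j(k)$,
\begin{equation}\label{eq:shear}
D_j(k')D_j(k)^{-1}=\begin{bmatrix}\cos\theta&L^{-2}\sin\theta\\-L^2\sin\theta&\cos\theta\end{bmatrix}.
\end{equation}
If $k$ is regular and $|k-k'|\leq L^{-1/10}$, then $|k-k'|/(2P)\leq|\theta|\ll|k-k'|$. Second, for a nonzero integer matrix $g$, put $\Gamma_g(k)=D_1(k)gD_n(k)^{-1}$. Locally, this behaves like a cubic polynomial.

\begin{lemma}\label{lem:Remez}
Let $Y$ be an interval of length $|Y|\leq2L^{-1/10}$ containing a regular point. Then $\sup_Y\|\Gamma_g\|\gg L^2|Y|^3/P$. For $\eta\geq L^{-1/20}$, the subset of $Y$ on which $\|\Gamma_g\|\leq\eta\sup_Y\|\Gamma_g\|$ has measure $O(\eta^{1/3}|Y|)$.
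\end{lemma}

\begin{proof}
Up to a factor $\asymp1$, each entry of $\Gamma_g$ is a function $\varphi=B(\alpha_1,\alpha_n)$ with $B$ constant. For the lower left entry, $\|B\|\gg L^2$. By (R2), the cubic Taylor polynomial of $\varphi$ at the regular point has supremum $\gg\|B\||Y|^3/P$ on $Y$. The remainder is $O(\|B\||Y|^4)$, which is smaller by a factor $O(P|Y|)=o(L^{-1/20})$. The first claim follows, and the second reduces to the same statement for a cubic polynomial.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:res}]
We use induction on $n$. The set $\Omega_1(P)$ is empty. For $n\geq2$ it suffices to bound
\[\Omega=\Omega_n(P)\setminus\Omega_{n-1}(P^{205}).\]
If a resonance has $\nu_n=0$, then deleting its last component gives a resonance for $S_1,\dots,S_{n-1}$, with the parameter multiplied by a constant. Thus
\begin{equation}\label{eq:drop}
\text{every $P^{204}$-resonance at a point of $\Omega$ with $\nu_n=0$ has $\nu_1=0$.}
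\end{equation}
For each $k\in\Omega$, choose a $P$-resonance $(t_j(k),\nu_j(k))$ with $\nu_1(k)\neq0$. Then $\nu_n(k)\neq0$ as well. For $j\in\{1,n\}$ the vector $D_j(k)\nu_j(k)$ is $O(P)$, and by (R3) its first coordinate has modulus $\gg P^{-2}$.

Call $k,k'\in\Omega$ \emph{partners} if $P^8\leq L^2|k-k'|\leq P^{10}$. For partners, \eqref{eq:shear} gives
\begin{equation}\label{eq:det}
0<|\det(\nu_j(k),\nu_j(k'))|\ll P^{12}\qquad(j=1,n).
\end{equation}
Indeed, the term containing $L^2\sin\theta$ is $\gg P^3$, and the other terms are $O(P^2)$. In an interval of length $P^{10}/L^2$, the points of $\Omega$ without a partner form a set of diameter at most $P^8/L^2$. Their total measure is therefore $O(P^{-2})$. Let $\Omega'$ consist of the other points of $\Omega$.

Cover $J$ by consecutive \emph{windows} of length $P^{100}/L^2$. Call a window \emph{heavy} if $\Omega'$ occupies a proportion at least $1/P$ of it. It remains to show that the heavy windows have total length $O(1/P)$.

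\smallskip
\textbf{Step 1.} \emph{For each heavy window $W$, there is a primitive nonsingular integer matrix $g$ with $\|\Gamma_g\|\leq P^{39}$ on $W$.}

Choose $\kappa_1\in\Omega'\cap W$ and a partner $\kappa_2$. Put $b_0=\det(\nu_n(\kappa_1),\nu_n(\kappa_2))$, and define $g$ by $g\nu_n(\kappa_i)=b_0\nu_1(\kappa_i)$ for $i=1,2$. This matrix is integral, and it is nonsingular by \eqref{eq:det}.

Let $k\in\Omega$ lie within $2|W|$ of $\kappa_1$. By Cramer's rule and \eqref{eq:shear},
\[b_0\nu_n(k)=b_1\nu_n(\kappa_1)+b_2\nu_n(\kappa_2)\]
with integers $b_i=O(P^{102})$. The three chosen resonances are $O(P^{101})$-resonances at $\kappa_1$. Their combination with coefficients $b_0,-b_1,-b_2$ is thus a $P^{204}$-resonance whose last vector is zero. By \eqref{eq:drop} its first vector is zero too, that is,
\[g\nu_n(k)=b_0\nu_1(k).\]

We apply this to any $k\in\Omega'\cap W$ and to a partner $k'$. The matrix with columns $D_n(k)\nu_n(k)$ and $D_n(k)\nu_n(k')$ has entries $O(P^{11})$, and its determinant is a nonzero integer. Its product with $\Gamma_g(k)$ has entries $O(P^{23})$. Hence $\|\Gamma_g(k)\|\leq P^{35}$. Since $W$ is heavy, Lemma \ref{lem:Remez} gives $\|\Gamma_g\|\leq P^{39}$ on all of $W$. Finally, we divide $g$ by the greatest common divisor of its entries.

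\smallskip
\textbf{Step 2.} \emph{If $g,g'$ are primitive nonsingular integer matrices, and $\Gamma_g,\Gamma_{g'}$ are $O(P^{42})$ on a heavy window, then $g'=\pm g$.}

Let $h$ be twice the traceless part of $\operatorname{adj}(g')g$, and suppose that $h\neq0$. On the window, $D_nhD_n^{-1}=O(P^{84})$. At a regular point $k$ of the window, write this matrix as $\left[\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right]$. By \eqref{eq:shear}, its lower left entry at $k'$ is
\[(c-2ax-bx^2)\cos^2\theta,\qquad x=L^2\tan\theta.\]
As $k'$ varies, $x$ covers an interval of length $\gg P^{99}$ containing $0$. Therefore $a=O(P^{-15})$, $b=O(P^{-114})$, and $c=O(P^{84})$. The integer $\det h=-a^2-bc$ must vanish.

It follows that $h=m\det(\nu,\cdot)\,\nu$ for some nonzero $m\in\ZZ$ and $\nu\in\ZZ^2$. If $D_n(k)\nu=(x_0,y_0)$, then $(a,b,c)=m(-x_0y_0,x_0^2,-y_0^2)$. Now (R3) gives $|a|\geq1/P$, a contradiction. Hence $h=0$, and $g,g'$ are proportional.

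\smallskip
\textbf{Step 3.} Let $W$ and $g$ be as in Step 1, and let $Y$ be the component of $\{\|\Gamma_g\|\leq P^{42}\}$ containing $W$. The first claim of Lemma \ref{lem:Remez} shows that $|Y|<L^{-1/10}$. In particular, $\|\Gamma_g\|=P^{42}$ at the endpoints of $Y$.

Suppose that a heavy window $W'$ meets $Y$. Lemma \ref{lem:Remez}, applied to $Y\cup W'$, gives $\|\Gamma_g\|\ll P^{42}$ on $W'$. By Steps 1 and 2, we then have $\|\Gamma_g\|\leq P^{39}$ on $W'$. By Lemma \ref{lem:Remez} once more, the heavy windows occupy a proportion $O(1/P)$ of $Y$.

The intervals $Y$ cover all heavy windows, and they have a subcover in which no point lies in more than two intervals. Summing over this subcover finishes the proof.
\end{proof}

\section{The Poisson Law}\label{sec:Poisson}

\subsection{Close Pairs}
Proposition \ref{prop:res} says nothing about two points of the same coarse cone, so we treat such pairs directly. Let $f_L$ be the function equal to $\alpha_S$ on each fine cone $S$. Choose $C_1$ so that $f(u)\leq4$ implies $|u|\leq C_1$ for all $k\in J$.

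Call a coarse cone $R$ \emph{active} at $k$ if $|\det(\alpha_R,\alpha_R')|\geq(\log L)^{-1/10}$. Let $Z(k)$ count the pairs $u\neq u'$ of lattice points in a common active cone with
\[|u|,|u'|\leq C_1L,\qquad|f_L(u)-f_L(u')|\leq\ell/L.\]

\begin{lemma}\label{lem:close}
For almost every $k\in J$, the total angle of the inactive cones tends to $0$, and $Z(k)\leq L^2(\log L)^{-1/10}$ for all large $L$.
\end{lemma}

\begin{proof}
Along the coarse cones containing a fixed irrational direction, $\alpha_R$ converges uniformly near $J$ by \eqref{eq:refine}. By \eqref{eq:turn}, the limit of $\det(\alpha_R,\alpha_R')$ has finitely many zeros in $J$. The first claim follows from Fubini's theorem and bounded convergence.

Now fix $u\neq u'$ in a coarse cone $R$ of angle $\rho_R$, and put $z=u-u'$. By \eqref{eq:refine}, on a complex neighborhood of $J$,
\[F(k):=\frac{f_L(u)-f_L(u')}{|z|}=\frac{\alpha_R(z)}{|z|}+O(e^{-cQ_1}).\]
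If this pair is counted at $k$, then $\alpha_R(z)=O(e^{-cQ_1}|z|)$. This has two consequences. Since $R$ is active, $|F'(k)|\gg(\log L)^{-1/10}$. Since $\alpha_R\gg1$ on unit vectors of $R$, and the component of $z$ transverse to $R$ is $O(L\rho_R)$, we also have $|z|\ll L\rho_R$.

By Lemma \ref{lem:bilinear}(1) and (H2), $F$ takes each small value $O(1)$ times. So the pair is counted on a set of measure $O(\ell(\log L)^{1/10}/(L|z|))$. Summing over $z$ and over the $O(L^2\rho_R)$ choices of $u$, we get
\[\int_JZ(k)\,dk\ll L^2\ell(\log L)^{1/10}\sum_R\rho_R^2.\]
If $v$ is the shorter generator of $R$, then $\rho_R\ll1/(|v|Q_1)$. Hence $\sum_R\rho_R^2\ll Q_1^{-2}\log Q_1$, and the integral is $O(L^2(\log L)^{-13/10})$. The stated bound on $Z$ thus fails on a set of measure $O((\log L)^{-6/5})$. This is summable over the powers of $2$, and the Borel--Cantelli lemma applies.
\end{proof}

For the rest of the section, fix $k$ satisfying Lemma \ref{lem:close} and the following condition. For every $n$ and all large $L$, every $L^{\gamma_n}$-resonance among $n$ fine cones has $\nu_j=0$ whenever $S_j$ is separated from all the other cones. There are $O((\log L)^{4n})$ tuples of fine cones. So almost every $k$ has this property, by Lemma \ref{lem:regular}, Proposition \ref{prop:res}, and the Borel--Cantelli lemma.

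\subsection{Convergence of the Point Process}
Let $T\in[L,2L]$ and $H=L/\ell$. Fix a smooth probability density $\chi$ supported in $[0,1]$, and let $E$ be random with density $H^{-1}\chi((E-T)/H)$. Write $\theta_u$ for the argument of $u$, and define a measure on $[0,\pi/2]$ by
\[d\mu=\frac{6}{\pi^2}\,\frac{d\theta}{f(\cos\theta,\sin\theta)^2}.\]

\begin{proposition}\label{prop:process}
Let $u$ run over the primitive vectors of the quadrant. As $L\to\infty$, uniformly in $T$, the points $(T(f(u)-E),\theta_u)$ converge in distribution to a Poisson process of intensity $dx\,d\mu$. The intensity measures converge as well.
\end{proposition}

\begin{proof}
Let $\phi(x,\theta)$ be smooth and compactly supported, with values in $[0,1]$. Put $\phi_u=\phi(T(f(u)-E),\theta_u)$ for primitive $u$, and $\phi_u=0$ otherwise. With $m=\iint\phi\,dx\,d\mu$, it suffices to prove that
\begin{equation}\label{eq:goal}
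\EE\sum_u\phi_u\to m,\qquad\EE\prod_u(1-\phi_u)\to e^{-m}.
\end{equation}

\textbf{Step 1: smoothing.} Let $S$ be a fine cone inside an active cone, and let $\theta_S$ be a direction in $S$. Choose a smooth function $0\leq\psi_S\leq1$ supported in the interior of $S\cap\{1/4\leq f\leq4\}$. We require that $\psi_S=1$ on $S\cap\{1/2\leq f\leq3\}$, except in two boundary sectors of relative angle $1/\ell$. Each derivative of $\psi_S$ can be bounded by a power of $\log L$.

Fix $z\geq2$, and let $q$ be the product of the primes up to $z$. Put
\[w(u)=\psi_S(u/L)\,\phi(T(\alpha_S(u)-E),\theta_S)\]
if $u\in S\cap\ZZ^2$ is divisible by no prime factor of $q$. Put $w(u)=0$ for all other $u$.

Only the $O(LH)$ lattice points with $T-1\leq f(u)\leq T+H+1$ can contribute, and each does so with probability $O(1/(LH))$. We count them by area, with an error bounded by the perimeter. Those in inactive cones or boundary sectors number $o(LH)$. Those divisible by a prime larger than $z$ number $O(LH/z+L\log L)$. For all the others, $w(u)-\phi_u=o(1)$ by \eqref{eq:refine}. Hence
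\begin{equation}\label{eq:compare}
\EE\sum_u|w(u)-\phi_u|\ll1/z+o(1).
\end{equation}

Let $N_S=\sum_{u\in S}w(u)$ and $N_S^*=\sum_{u\in S}w(u)^2$, and define
\[\overline N_S=\prod_{p\mid q}(1-p^{-2})\int\psi_S(u/L)\,\phi(T(\alpha_S(u)-E),\theta_S)\,du.\]
For an active cone $R$, let $N_R$ and $\overline N_R$ be the sums of $N_S$ and $\overline N_S$ over $S\subset R$. Polar coordinates show that, uniformly in $E$,
\begin{equation}\label{eq:means}
\max_R\overline N_R\to0,\qquad\sum_R\overline N_R\to m_z:=m\prod_{p>z}(1-p^{-2})^{-1}.
\end{equation}

\textbf{Step 2: decoupling.} Consider a product of $n$ factors, each of the form $N_S$ or $N_S^*$. Call a factor \emph{isolated} if its cone is separated from the cones of all the other factors. We claim that replacing any collection of isolated factors $N_S$ by $\overline N_S$ changes the expectation by $O(1/L)$.

By M\"obius inversion, each factor is a bounded linear combination of sums $\sum_{u\in b\ZZ^2}\psi(u/L)\varphi(L(\alpha_S(u)-E))$ with $b\mid q$. Here $\psi$ and $\varphi$ have bounded supports, and each of their derivatives is bounded by a power of $\log L$. By Fourier inversion and Poisson summation, such a sum equals
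\[\frac L{b^2}\sum_{\nu\in b^{-1}\ZZ^2}\int\widehat\varphi(t/L)\,\widehat\psi(L(\nu-t\alpha_S))\,e^{-2\pi itE}\,dt.\]
For the factor $N_S$, the terms with $\nu=0$ add up to $\overline N_S$.

Multiplying these expansions and averaging over $E$ introduces a factor of modulus $|\widehat\chi(H\sum_jt_j)|$. By rapid decay, the region in which $(qt_j,q\nu_j)$ is not an $L^{\gamma_n}$-resonance contributes $O(1/L)$ in absolute value. In the remaining region, $\nu_j=0$ for each isolated factor, by our choice of $k$. This proves the claim.

\smallskip
\textbf{Step 3: inclusion and exclusion.} Put
\[Y_R=1-\prod_{u\in R}(1-w(u)),\qquad V_R=\sum_{\substack{u,u'\in R\\u\neq u'}}w(u)w(u')=N_R^2-\sum_{S\subset R}N_S^*.\]
Then $0\leq Y_R\leq1$ and $0\leq N_R-Y_R\leq V_R$. Let $\mathsf e_r$ denote the $r$th elementary symmetric function of a family indexed by the active cones. We have
\[0\leq\mathsf e_r(N)-\mathsf e_r(Y)\leq\sum_RV_R\,\mathsf e_{r-1}\big((N_{R'})_{R'\neq R}\big).\]

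Both $\mathsf e_r(N)$ and the right side expand into $(\log L)^{O(1)}$ products of the type treated in Step 2. By that step and \eqref{eq:means}, $\EE\,\mathsf e_r(N)\to m_z^r/r!$. In the same way, the expectation of the right side is
\[O\Big(\EE\sum_RV_R\Big)+o(1)=O\Big(\frac{Z(k)}{LH}\Big)+o(1)=o(1).\]
Thus $\EE\,\mathsf e_r(Y)\to m_z^r/r!$ for every $r$.

The product $\prod_R(1-Y_R)=\prod_u(1-w(u))$ lies between any two consecutive partial sums of $\sum_r(-1)^r\mathsf e_r(Y)$. Its expectation therefore tends to $e^{-m_z}$. Letting $z\to\infty$ and using \eqref{eq:compare}, we obtain \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Poisson}]
Let $u_n$ be the vector labeled by $t_n$, let $f_n=f(u_n)$, and let $A$ be the total mass of $\mu$. Counting primitive vectors gives $n\sim Af_n^2/2$. Also $\log m_{t_n}=f_n-\log(3k+3)+O(e^{-f_n})$. Hence
\[\delta_n=(1+o(1))Af_n(f_{n+1}-f_n)+o(1).\]
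Let $\mu_k$ be the image of $\mu/A$ under the map from arguments to labels.

Let $0\leq\Phi\leq1$ be continuous on $([0,\infty]\times[0,1])^r$, and let $I(\Phi)$ be its integral against the claimed limit. Consider the sum, over the $n$ with $0\leq T(f_n-E)\leq1$, of the value of $\Phi$ at the $r$ pairs $(AT(f_{j+1}-f_j),t_j)$ with $n\leq j<n+r$. This is a functional of the point process, and it is continuous at almost every Poisson configuration. Its expectation for the Poisson process is $A\,I(\Phi)$.

By Proposition \ref{prop:process} and Fatou's lemma, the lower limit of its expectation is at least $A\,I(\Phi)$. The same holds for $1-\Phi$, and the two expectations add up to $A+o(1)$. So the expectation converges to $A\,I(\Phi)$. With $\Phi_n=\Phi(\delta_n,t_n,\dots,\delta_{n+r-1},t_{n+r-1})$, this says that
\[\frac1{TH}\sum_n\Phi_n\,\chi\Big(\frac{f_n-T}H\Big)=A\,I(\Phi)+o(1),\]
uniformly for $T\in[L,2L]$. We multiply by $T$ and integrate from $L$ to any $T_0\leq2L$, obtaining
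\[\sum_{L<f_n\leq T_0}\Phi_n=\tfrac12A\,I(\Phi)(T_0^2-L^2)+o(L^2).\]
Summing over dyadic ranges gives $N^{-1}\sum_{n\leq N}\Phi_n\to I(\Phi)$. Since $J$ was arbitrary, the theorem follows.
\end{proof}

\section{Relationship to Other Results}\label{sec:other}

\subsection{The Norm and Prime Factors}
When all $a_i$ vanish, the convexity of $f$ and the sizes of its corners are known; see McShane and Rivin \cite{MR} and the account of O'Sullivan \cite{OS}. The recurrence in Lemma \ref{lem:corner} is the usual tool in the study of Markov maps \cite{Bowditch}. Doan, Li, and Nguyen \cite{DLN} use the flatness of the norm to show that a Markov number $m$ is the largest entry of $O((\log\log m)^2)$ triples. Proposition \ref{prop:fields} gives a bound of the same size for a whole quadratic field. The new ingredient in Theorem \ref{thm:rank} is the simultaneous use of many corners of different sizes.

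For Fibonacci numbers, Stewart \cite{Stewart} proved that $P^+(m)/\log m\to\infty$. Our method stops at $\log m$, because the corners it uses have depth $O(\log m)$.

\subsection{Poisson Statistics}
Berry and Tabor \cite{BT} predicted Poisson statistics for the values at lattice points of a generic homogeneous function. Sinai \cite{Sinai} and Major \cite{Major} proved such laws for random curves drawn from infinite-dimensional families. For quadratic forms, the pair correlation was found by Sarnak \cite{Sarnak} and by Eskin, Margulis, and Mozes \cite{EMM}.

Theorem \ref{thm:Poisson} gives the full gap distribution with only one parameter. Steps 2 and 3 in the proof of Proposition \ref{prop:res} are modeled on Ratner's shearing argument for joinings of horocycle flows \cite{Ratner} and on the linearization method of Dani and Margulis \cite{DM}.

\begin{question}
Does Theorem \ref{thm:Poisson} hold for every integer $k\geq0$? Does $P^+(m)/\log m$ tend to infinity along a set of Markov numbers of density one?
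\end{question}

\begin{thebibliography}{99}
\bibitem{Aigner} M. Aigner, \emph{Markov's Theorem and 100 Years of the Uniqueness Conjecture}, Springer, 2013.
\bibitem{BG} E. Banaian and Y. Gyoda, \emph{Cluster algebraic interpretation of generalized Markov numbers and their matrixizations}, arXiv:2507.06900.
\bibitem{BH} E. Banaian and M. Huang, \emph{Orderings of generalized $k$-Markov numbers}, arXiv:2604.17445.
\bibitem{BT} M. V. Berry and M. Tabor, \emph{Level clustering in the regular spectrum}, Proc. Roy. Soc. London A 356 (1977).
\bibitem{BGS} J. Bourgain, A. Gamburd, and P. Sarnak, \emph{Markoff triples and strong approximation}, C. R. Math. Acad. Sci. Paris 354 (2016).
\bibitem{Bowditch} B. H. Bowditch, \emph{Markoff triples and quasifuchsian groups}, Proc. London Math. Soc. 77 (1998).
\bibitem{Carmichael} R. D. Carmichael, \emph{On the numerical factors of the arithmetic forms $\alpha^n\pm\beta^n$}, Ann. of Math. 15 (1913).
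\bibitem{CZ} P. Corvaja and U. Zannier, \emph{On the greatest prime factor of Markov pairs}, Rend. Sem. Mat. Univ. Padova 116 (2006).
\bibitem{DM} S. G. Dani and G. A. Margulis, \emph{Limit distributions of orbits of unipotent flows and values of quadratic forms}, Adv. Soviet Math. 16 (1993).
\bibitem{DLN} N. M. Doan, X. Li, and V. Nguyen, \emph{McShane--Rivin norm balls and simple-length multiplicities}, preprint, 2026.
\bibitem{EMM} A. Eskin, G. Margulis, and S. Mozes, \emph{Quadratic forms of signature $(2,2)$ and eigenvalue spacings on rectangular $2$-tori}, Ann. of Math. 161 (2005).
\bibitem{Gaster} J. Gaster, \emph{Boundary slopes for the Markov ordering on relatively prime pairs}, arXiv:2107.13499.
\bibitem{GMar} Y. Gyoda and S. Maruyama, \emph{Uniqueness theorem of generalized Markov numbers that are prime powers}, arXiv:2312.07329.
\bibitem{GMS} Y. Gyoda, S. Maruyama, and Y. Sato, \emph{$SL(2,\ZZ)$-matrixizations of generalized Markov numbers}, arXiv:2407.08203.
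\bibitem{GM} Y. Gyoda and K. Matsushita, \emph{Generalization of Markov Diophantine equation via generalized cluster algebra}, Electron. J. Combin. 30 (2023).
\bibitem{Levin} B. Ya. Levin, \emph{Lectures on Entire Functions}, Amer. Math. Soc., 1996.
\bibitem{Major} P. Major, \emph{Poisson law for the number of lattice points in a random strip with finite area}, Probab. Theory Related Fields 92 (1992).
\bibitem{MR} G. McShane and I. Rivin, \emph{A norm on homology of surfaces and counting simple geodesics}, Internat. Math. Res. Notices (1995).
\bibitem{OS} C. O'Sullivan, \emph{Patterns in the Markov numbers and their generalizations}, arXiv:2609.14149.
\bibitem{Ratner} M. Ratner, \emph{Horocycle flows, joinings and rigidity of products}, Ann. of Math. 118 (1983).
\bibitem{Sarnak} P. Sarnak, \emph{Values at integers of binary quadratic forms}, CMS Conf. Proc. 21 (1997).
\bibitem{Sinai} Ya. G. Sinai, \emph{Poisson distribution in a geometric problem}, Adv. Soviet Math. 3 (1991).
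\bibitem{Stewart} C. L. Stewart, \emph{On divisors of Lucas and Lehmer numbers}, Acta Math. 211 (2013).
\bibitem{Zagier} D. Zagier, \emph{On the number of Markoff numbers below a given bound}, Math. Comp. 39 (1982).
\end{thebibliography}
\end{document}
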